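# Inversions and excedances by deleting a letter: a short proof of the Shin–Zeng expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shin and Zeng expanded the joint distribution of inversions and excedances in the basis $t^k(1+t)^{n-1-2k}$. They interpreted the coefficients by permutation patterns and showed that the $k$th one is divisible by $q^k(1+q)^k$. We prove all three assertions by showing that the two sides satisfy the same recurrence, which is obtained on each side by deleting letters from a permutation. A separate short exchange argument proves their expansions for derangements and colored derangements. The proofs use no outside results.

## 1. Introduction

### The main theorem

Write permutations of $[n]=\{1,\dots,n\}$ as words, with $n\ge1$. For $\sigma\in\mathfrak S_n$, let $\operatorname{inv}\sigma$ be the number of inversions. Let $\operatorname{exc}\sigma$ be the number of *excedances*, that is, letters $\sigma(i)>i$.

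For $\pi\in\mathfrak S_n$ put $\pi(0)=\pi(n+1)=0$. Comparison with its two neighbors gives each letter one of four *shapes*: peak, valley, double ascent or double descent. Let $\mathrm{DD}_{n,k}$ be the set of $\pi\in\mathfrak S_n$ with no double descent and with $k$ descents $\pi(i)>\pi(i+1)$, $1\le i<n$. In such a permutation the descents end exactly at the valleys. Hence $k$ is also the number of valleys, and $2k\le n-1$.

Two adjacent letters *straddle* $x$ if $x$ is strictly between them in value. For a letter $x$ of $\pi$, put
$$
s_x=\#\{\text{descents to the left of }x\text{ straddling }x\}+2\,\#\{\text{ascents to the right of }x\text{ straddling }x\}.
$$
Let $s(\pi)=\sum_x s_x$. In pattern notation, $s=(31\text{-}2)+2\,(2\text{-}13)$.

**Theorem A** (Shin–Zeng [14, Theorem 1]). *Let $\gamma_{n,k}(q)=\sum_{\pi\in \mathrm{DD}_{n,k}}q^{s(\pi)}$. Then*
$$
\sum_{\sigma\in\mathfrak S_n}t^{\operatorname{exc}\sigma}q^{\operatorname{inv}\sigma-\operatorname{exc}\sigma}
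=\sum_{0\le k\le (n-1)/2}\gamma_{n,k}(q)\,t^k(1+t)^{n-1-2k},
$$
*and $\gamma_{n,k}(q)$ is divisible by $q^k(1+q)^k$.*

We prove this in Section 2. Theorems 2 and 3 of [14], on derangements and colored derangements, are stated and proved in Section 3 as Theorems B and C.

### Previous proofs

The expansion at $q=1$ is due to Foata and Schützenberger [7]. Blanco and Petersen [3] conjectured that the $q$-expansion has coefficients in $\mathbb N[q]$. Zeng proved this in [17], and the result appears in [14]. The corresponding expansion for descents and patterns is due to Brändén [4]. He conjectured the divisibility of its coefficients, which was proved in [13] and refined in [11].

The proof of Theorem A in [14] combines five results:

1. a continued fraction for the pattern statistics [13], which rests on the Françon–Viennot encoding of permutations by Laguerre histories (labeled Motzkin paths) [8];
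2. the Jacobi–Rogers formula;
3. a bijection taking crossings and nestings to patterns [5, 13];
4. the equidistribution of $(2\text{-}31,\,31\text{-}2,\,\mathrm{des})$ and $(2\text{-}13,\,31\text{-}2,\,\mathrm{des})$ [13];
5. an identity expressing inversions through crossings and nestings [12].

The shortest earlier route I know uses a later encoding by Laguerre histories, due to Yan, Zhou and Lin [16]; see also [9]. It gives the expansion with a different description of the coefficients. To obtain all of Theorem A this way, one needs that encoding, the Françon–Viennot encoding, the identity in item 5, and an analysis of weighted paths.

Theorems B and C were also proved in [14] by continued fractions, with colored Laguerre histories in the case of Theorem C. Theorem C also follows from a reduction to uncolored permutations [10] together with cyclic valley-hopping [1, 15]. That group action does not preserve inversions, so it does not give Theorem B.

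### What is new

The theorems are Shin and Zeng's. The contribution here lies in the following two arguments, which to my knowledge are new.

* **Theorem A.** We compare the permutations whose first $h-1$ letters exceed $h$ with those in which $1,\dots,h-1$ are valleys. Deleting letters gives the same recurrence for both families. The expansion, the interpretation and the divisibility follow at once for every $h$, and Theorem A is the case $h=1$. We use none of items 1–5 and no lattice paths, crossings, nestings or group actions.
* **Theorems B and C.** An exchange of letters turns a double excedance into a double drop while preserving the number of inversions. This gives Theorem B directly, and Theorem C after summing over colors. For Theorem C the saving over [14] is large. The saving over valley-hopping is modest: a count replaces the group action.

Some ingredients have antecedents. Recurrence (1) below is the one classically attached to the continued fraction of [13], although we do not use this fact. The inversion counts in Lemma 1 resemble those of Biane [2] and Elizalde [6]. Observation (a) in Lemma 2 is a special case of the idea behind [8].

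## 2. Proof of Theorem A

To *delete* letters from a permutation means to remove them and renumber the remaining letters $1,2,\dots$ in the same relative order. Put
$$
w_h=q^{h-1}+q^{h}+\dots+q^{2h-2}\quad(h\ge1),\qquad w_0=0 .
$$
Terms with the factor $w_0$ are understood to be absent.

For $1\le h\le n$ define two polynomials:

* $R_n(h)$ is the sum of $t^{\operatorname{exc}\sigma}q^{\operatorname{inv}\sigma-\operatorname{exc}\sigma}$ over the $\sigma\in\mathfrak S_n$ whose first $h-1$ letters exceed $h$.
* $G_{n,k}(h)$ is the sum of $q^{s(\pi)}$ over the $\pi\in\mathrm{DD}_{n,k}$ in which $1,\dots,h-1$ are valleys. It is $0$ unless $0\le 2k\le n-1$.

Thus $R_n(1)$ is the left side of Theorem A, and $G_{n,k}(1)=\gamma_{n,k}(q)$.

**Lemma 1.** *For $1\le h<n$,*
$$
R_n(h)=R_n(h+1)+(1+t)\,w_h\,R_{n-1}(h)+t\,w_hw_{h-1}\,R_{n-2}(h-1).\tag{1}
$$

*Proof.* Define $Q_n(h)$ like $R_n(h)$, but require the first $h$ letters to exceed $h$. We claim that
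$$
R_n(h)=Q_n(h)+w_h\,Q_{n-1}(h-1)\qquad(1\le h<n),\tag{2}
$$
$$
Q_n(h)=R_n(h+1)+t\,w_h\,R_{n-1}(h)\qquad(0\le h<n).\tag{3}
$$
Substituting (3) into both terms on the right of (2) gives (1).

The difference $R_n(h)-Q_n(h)$ counts the permutations that begin with $h-1$ letters exceeding $h$, followed by a letter $j\in[h]$. This letter is not an excedance. It lies in $(h-1)+(j-1)$ inversions, since all earlier letters are larger and all smaller letters come later. For each $j$, deleting it is a bijection onto the permutations counted by $Q_{n-1}(h-1)$. Summing over $j$ gives the factor $w_h$.

The difference $Q_n(h)-R_n(h+1)$ counts the permutations whose first $h$ letters exceed $h$ and include $h+1$, say in position $j\in[h]$. This letter is an excedance, and for the same reason it lies in $(j-1)+h$ inversions. For each $j$, deleting it is a bijection onto the permutations counted by $R_{n-1}(h)$. Summing over $j$ gives the factor $t\,w_h$.

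It remains to check that neither deletion changes which of the other letters are excedances.

* A letter in the first $h$ positions is an excedance before and after.
* A letter $\le h$ stands in a position $>h$, so it is an excedance neither before nor after.
* Any other letter is larger than the deleted one and lies to its right, so its value and its position both drop by $1$. ∎

**Lemma 2.** *For $1\le h<n$ and all $k$,*
$$
G_{n,k}(h)=G_{n,k}(h+1)+w_h\,G_{n-1,k}(h)+w_hw_{h-1}\,G_{n-2,k-1}(h-1).\tag{4}
$$

*Proof.* The permutations in which $1,\dots,h-1$ are valleys are exactly the words
$$
\pi=W_1\,v_1\,W_2\,v_2\cdots v_{h-1}\,W_h,
$$
where $v=v_1\cdots v_{h-1}$ is a permutation of $[h-1]$ and the *blocks* $W_j$ are nonempty words in the remaining letters. We make two observations.

(a) *If $x\le h$, then $s_x$ is the number of smaller letters to the left of $x$ plus twice the number to its right.* Indeed, each smaller letter on the left is preceded by a block letter other than $x$, so it ends a descent straddling $x$. Every such descent arises in this way. Ascents on the right are symmetric. Hence, as $x$ runs through its $x$ possible places among the smaller letters, $q^{s_x}$ sums to $w_x$.

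(b) *If $x>h$, then $s_x$ and the shape of $x$ depend only on the ordered list of maximal runs of letters $>h$.* Indeed, they are unchanged if all letters $\le h$ in $0\pi0$ are replaced by $0$ and adjacent zeros are merged.

Now let $\pi\in\mathrm{DD}_{n,k}$ have the form above, and consider the shape of $h$, the smallest block letter.

* **Valley.** These permutations contribute $G_{n,k}(h+1)$.
* **Double ascent.** Then $h$ is the first letter of a block of length at least $2$. Delete it. To reverse this, choose one of the $h$ blocks and insert $h$ at its front.
* **Peak.** Then $h$ is a block by itself, and $h\ge2$ because $n>h$. Remove this block from the list of blocks, and remove $h-1$ from $v$. Interleave the remaining $h-1$ blocks with the remaining $h-2$ letters of $v$, and renumber. To reverse this, choose one of $h$ places in the list of blocks and one of $h-1$ places in $v$.

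Both operations preserve the list in (b), up to renumbering. Both leave the surviving letters of $v$ as valleys, in the same order. By (a) and (b), every surviving letter therefore keeps its shape and its value of $s_x$.

Consequently, for each fixed choice of places, the two operations are bijections onto the permutations counted by $G_{n-1,k}(h)$ and $G_{n-2,k-1}(h-1)$, respectively. By (a), summing over the choices for the deleted letters gives the factors $w_h$ and $w_hw_{h-1}$. ∎

*Proof of Theorem A.* Put
$$
L_n(h)=\sum_k G_{n,k}(h)\,t^k(1+t)^{n-1-2k}.
$$
Multiplying (4) by $t^k(1+t)^{n-1-2k}$ and summing over $k$ shows that $L$ satisfies (1). When $h=n$, both $R_n(n)$ and $L_n(n)$ equal $1$ if $n=1$ and $0$ otherwise. In each term on the right of (1), the difference $n-h$ is smaller by one. So induction on $n-h$ gives $R_n(h)=L_n(h)$, and the case $h=1$ is the expansion.

One of $h$ and $h-1$ is even, so $w_hw_{h-1}\in q(1+q)\,\mathbb N[q]$. The same induction, applied to (4), gives
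$$
G_{n,k}(h)\in q^k(1+q)^k\,\mathbb N[q].
$$
The case $h=1$ is the divisibility. ∎

*Example.* For $h=3$, the permutation $523146$ has blocks $5,\ 3,\ 46$ and $v=21$. The peak operation gives $5146$, which is renumbered to $3124$. The statistic $s$ falls from $8$ to $3$, that is, by $s_2+s_3=2+3$.

Recurrence (4) gives $\gamma_{4,1}=w_2(w_2+2)$ and $\gamma_{5,2}=w_2^2(w_3+1)$, in agreement with [14, Table 1].

## 3. Derangements and colored derangements

This section is independent of Section 2.

### Statements

In a permutation $\sigma$, each $x\in[n]$ has one of five *types*:

| Type | Condition |
|---|---|
| fixed point | $\sigma(x)=x$ |
| cyclic valley | $\sigma^{-1}(x)>x<\sigma(x)$ |
| cyclic peak | $\sigma^{-1}(x)<x>\sigma(x)$ |
| double excedance | $\sigma^{-1}(x)<x<\sigma(x)$ |
| double drop | $\sigma^{-1}(x)>x>\sigma(x)$ |

Let $E_{n,i,j}$ be the set of $\sigma\in\mathfrak S_n$ with $i$ fixed points, $j$ excedances and no double excedance. Let $\mathfrak D_n$ be the set of $\sigma\in\mathfrak S_n$ with no fixed point.

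**Theorem B** ([14, Theorem 2]).
$$
\sum_{\sigma\in\mathfrak D_n}q^{\operatorname{inv}\sigma}t^{\operatorname{exc}\sigma}
=\sum_{0\le j\le n/2}\Bigl(\sum_{\sigma\in E_{n,0,j}}q^{\operatorname{inv}\sigma}\Bigr)t^j(1+t)^{n-2j}.
$$

An *$r$-colored derangement* is a pair $(\sigma,z)\in\mathfrak S_n\times\{0,\dots,r-1\}^n$ such that $z_x>0$ whenever $\sigma(x)=x$. The two statistics of [14] are
$$
\operatorname{fexc}(\sigma,z)=r\cdot\#\{x:\sigma(x)>x,\ z_x=0\}+\sum_x z_x,
$$
$$
\operatorname{exc}(\sigma,z)=\#\{x:\sigma(x)>x\}+\#\{x:\sigma(x)=x,\ z_x>0\}.
$$
Let $D_n^{(r)}(t)$ and $d_n^{(r)}(t)$ be the sums of $t^{\operatorname{fexc}}$ and $t^{\operatorname{exc}}$, respectively, over all $r$-colored derangements. Write $[m]_t=1+t+\dots+t^{m-1}$, with $[0]_t=0$ and $0^0=1$.

**Theorem C** ([14, Theorem 3]). *For $r\ge1$,*
$$
D_n^{(r)}(t)=\sum_{1\le i+2j\le n}|E_{n,i,j}|\;t^{i+j}(1+t)^{n-i-2j}\,[r-1]_t^{\,i}\,[r]_t^{\,n-i},
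$$
$$
d_n^{(r)}(t)=\sum_{1\le i+2j\le n}|E_{n,i,j}|\;t^{i+j}(1+t)^{n-i-2j}\,(r-1)^i\,r^{n-i}.
$$
*In this range, $|E_{n,i,j}|>0$ unless $j=0$ and $i<n$.*

The exception in the last sentence is omitted in the arXiv version of [14]. It is needed, because only the identity has no excedance.

### Proofs

**Lemma 3.** *Fix $x\in[n]$ and prescribe the type of every other element of $[n]$. Among the permutations with these types, the sum of $q^{\operatorname{inv}}$ over those where $x$ is a double excedance equals the sum over those where $x$ is a double drop.*

*Proof.* Let $T$ be the set of permutations that have the prescribed types and fix $x$. Each $\tau\in T$ has as many larger letters to the left of $x$ as smaller letters to its right. Call this number $m(\tau)$. Equivalently, $m(\tau)=m(\tau^{-1})$.

In the word $\tau$, exchange $x$ with the nearest larger letter on its left. Do this $\ell$ times in all, where $1\le \ell\le m(\tau)$. Each exchange lowers $\operatorname{inv}$ by exactly $1$, because the letters in between are smaller than both. Afterwards $x$ is a double excedance. No other type has changed, since we have only permuted letters $\ge x$ among positions $\le x$.

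Conversely, suppose that $x$ is a double excedance of $\sigma$. Exchange $x$ with the nearest larger letter on its right until it reaches position $x$. It cannot jump over that position, because $\sigma(x)>x$. This inverts the construction, so the first sum is
$$
\sum_{\tau\in T}q^{\operatorname{inv}\tau}\bigl(q^{-1}+\dots+q^{-m(\tau)}\bigr).
$$

Taking inverses preserves $\operatorname{inv}$, interchanges double excedances with double drops, and preserves the other types. So the second sum is given by the same formula with $T^{-1}$ in place of $T$. The two formulas agree term by term. ∎

*Remark.* Theorem C needs only $q=1$, where the proof is shorter still. Cut $x$ out of its cycle and make it a fixed point; no other type changes. A given $\tau\in T$ then arises from one double excedance for each $a$ with $a<x<\tau(a)$, and from one double drop for each $a$ with $a>x>\tau(a)$. Both numbers equal $m(\tau)$.

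*Proof of Theorem B.* Counting excedances by position and then by value gives
$$
\operatorname{exc}=\#\text{cyclic valleys}+\#\text{double excedances}=\#\text{cyclic peaks}+\#\text{double excedances}.
$$
Group the permutations by their sets of fixed points, cyclic valleys and cyclic peaks. These sets have sizes $i$, $j$ and $j$, say. Each of the other $n-i-2j$ elements is a double excedance or a double drop.

By Lemma 3, applied to one element at a time, all assignments of these two types have the same sum of $q^{\operatorname{inv}}$. An assignment with $d$ double excedances has $j+d$ excedances. Summing over assignments and groups gives
$$
\sum_{\sigma\in\mathfrak S_n}q^{\operatorname{inv}\sigma}y^{\operatorname{fix}\sigma}t^{\operatorname{exc}\sigma}
=\sum_{i+2j\le n}\Bigl(\sum_{\sigma\in E_{n,i,j}}q^{\operatorname{inv}\sigma}\Bigr)y^i\,t^j(1+t)^{n-i-2j},\tag{5}
$$
where $\operatorname{fix}$ counts fixed points. Now set $y=0$. ∎

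*Proof of Theorem C.* Fix $\sigma$ and sum over each color $z_x$ separately. The factor contributed by $x$ is:

| | $\sigma(x)=x$ | $\sigma(x)>x$ | $\sigma(x)<x$ |
|---|---|---|---|
| for $\operatorname{fexc}$ | $t\,[r-1]_t$ | $t^r+t\,[r-1]_t=t\,[r]_t$ | $[r]_t$ |
| for $\operatorname{exc}$ | $t\,(r-1)$ | $t\,r$ | $r$ |

Hence, as in [10], each of the two polynomials equals
$$
\sum_{\sigma\in\mathfrak S_n}(ta)^{\operatorname{fix}\sigma}\,b^{\,n-\operatorname{fix}\sigma}\,t^{\operatorname{exc}\sigma},
$$
with $(a,b)=([r-1]_t,[r]_t)$ for $D_n^{(r)}$ and $(a,b)=(r-1,r)$ for $d_n^{(r)}$. Put $q=1$ and $y=ta/b$ in (5), and multiply by $b^n$. Since $E_{n,0,0}$ is empty, this gives both formulas.

Finally, $E_{n,n,0}$ contains the identity. For $j\ge1$ and $i+2j\le n$, take $i$ fixed points, $j-1$ transpositions, and one decreasing cycle on the remaining elements, of which there are at least two. This permutation lies in $E_{n,i,j}$. ∎
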